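\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\ch}{\mathrm{ch}}

\title[Singular symplectic surfaces]{A short proof of the characterization of singular symplectic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garbagnati, Penegini and Perego characterized the primitive, irreducible and simple symplectic surfaces in terms of ADE configurations on K3 surfaces. We give a short proof of their theorem that needs neither the classification of finite group actions on K3 surfaces and tori, nor any count of lattice embeddings. The exceptional configurations come out of a fixed point count and one identity for the orbifold Euler number. The covers with perfect Galois group come from a single construction with vector bundles.
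\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

K3 surfaces are the irreducible symplectic manifolds of dimension 2. Once singularities are allowed, this notion splits into three, which we recall in the terminology of \cite{GPP}. We write $X^{s}$ for the smooth locus of a normal surface $X$. A \emph{quasi-\'etale covering} will be a finite surjective morphism of connected normal surfaces which is \'etale outside a finite set.

\begin{defn}
Let $X$ be a normal compact K\"ahler surface with a holomorphic symplectic form $\sigma$ on $X^{s}$. It is \textbf{symplectic} if $\sigma$ extends holomorphically to a resolution of $X$. It is moreover called:
\begin{enumerate}
\item \textbf{primitive symplectic} if it is symplectic, $H^{1}(X,\cO_{X})=0$ and $\sigma$ spans $H^{0}(X^{s},\Omega^{2})$;
\item \textbf{irreducible symplectic} if its singularities are canonical and the pull-back of $\sigma$ generates the algebra of reflexive forms of each quasi-\'etale covering of $X$;
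\item \textbf{simple symplectic} if it is an orbifold, $X^{s}$ is simply connected and $\sigma$ spans $H^{0}(X^{s},\Omega^{2})$.
\end{enumerate}
\end{defn}

Let $B$ be a possibly empty ADE configuration of smooth rational curves on a K3 surface $S$. We denote by $X_{B}$ its contraction and by $\Lambda_{B}$ the lattice spanned by its curves. We call $B$ \emph{primitive} if $\Lambda_{B}$ is primitive in $NS(S)$, or equivalently in $H^{2}(S,\Z)$. We say that $B$ \emph{contains} $B'$ if some of its curves form a configuration of type $B'$.

Fourteen types play a special role. Ten of them are attached to tori:
\[
\begin{array}{ll}
B_{1}=A_{1}^{\oplus16}, & B_{6}=D_{4}^{\oplus4}\oplus A_{1}^{\oplus3},\\
B_{2}=A_{2}^{\oplus9}, & B_{7}=D_{5}\oplus A_{3}^{\oplus3}\oplus A_{2}^{\oplus2}\oplus A_{1},\\
B_{3}=A_{3}^{\oplus4}\oplus A_{1}^{\oplus6}, & B_{8}=E_{6}\oplus D_{4}\oplus A_{2}^{\oplus4}\oplus A_{1},\\
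B_{4}=A_{5}\oplus A_{2}^{\oplus4}\oplus A_{1}^{\oplus5}, & B_{9}=A_{3}^{\oplus6}\oplus A_{1},\\
B_{5}=D_{4}^{\oplus2}\oplus A_{3}^{\oplus3}\oplus A_{1}^{\oplus2},\qquad & B_{10}=A_{5}\oplus A_{3}^{\oplus2}\oplus A_{2}^{\oplus4}.
\end{array}
\]
The other four are attached to perfect groups, and they form the set $\mathcal{S}$:
\[
\begin{array}{ll}
B_{\fA_{5}}=A_{4}^{\oplus2}\oplus A_{2}^{\oplus3}\oplus A_{1}^{\oplus4}, & B_{L_{2}(7)}=A_{6}\oplus A_{3}^{\oplus2}\oplus A_{2}^{\oplus3}\oplus A_{1},\\
B_{\fA_{6}}=A_{4}^{\oplus2}\oplus A_{3}^{\oplus2}\oplus A_{2}^{\oplus2}\oplus A_{1},\quad & B_{M_{20}}=D_{4}\oplus A_{4}^{\oplus2}\oplus A_{2}^{\oplus3}\oplus A_{1}.
\end{array}
\]
The purpose of this paper is to give a simpler proof of the following result, which is \cite[Theorem 1.8]{GPP}.

\begin{thm}\label{thm:main}
Let $X$ be a normal compact K\"ahler surface with a holomorphic symplectic form on $X^{s}$.
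\begin{enumerate}
\item If $X$ is not a complex torus, the following are equivalent: $X$ is symplectic; $X$ is primitive symplectic; $X=X_{B}$ for an ADE configuration $B$ on a K3 surface.
\item $X$ is irreducible symplectic if and only if $X=X_{B}$, where $B$ is none of $B_{1},\dots,B_{10}$.
\item $X$ is simple symplectic if and only if $X=X_{B}$, where $B$ is primitive, is none of $B_{1},\dots,B_{10}$, and contains no member of $\mathcal{S}$.
\end{enumerate}
\end{thm}

\begin{remark}
Our wording differs in two places from that of the introduction of \cite{GPP}, and in both it follows the body of that paper (Sections 2 and 4.3). In (1) tori must be set aside, as they are symplectic but not primitive symplectic. In (3) the configurations which \emph{contain} a member of $\mathcal{S}$ must be excluded, and not only the members themselves: see Example \ref{ex:contain}.
\end{remark}

The proof in \cite{GPP} assembles several classifications. For (2) it uses Fujiki's classification of group actions on tori \cite{Fuj}, and the case by case construction of covers in \cite{NKum}, \cite{Ber}, \cite{Gar}, \cite{Rou}. For (3) it uses Xiao's table of 81 quotients of K3 surfaces \cite{Xi}, Whitcher's study of their moduli and computer-assisted count of lattice embeddings \cite{Whi}, and Hashimoto's classification of invariant lattices \cite{Has}.

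We use none of these results, and no result of \cite{GPP}. Beyond standard facts on surfaces, we rely on three general theorems, none of which mentions any particular configuration or group. The first is the orbifold Bogomolov decomposition (Theorem \ref{thm:campana}), which is already an ingredient of \cite{Whi}. The other two are the existence of semistable bundles on K3 surfaces (Theorem \ref{thm:kuleshov}) and the flatness of semistable sheaves with vanishing Chern classes (Theorem \ref{thm:flat}).

There are two main steps. The first is Lemma \ref{lem:small}, where one linear identity shows that a primitive configuration with small orbifold Euler number has one of eight types. This replaces both Xiao's table and the construction of the ten covers by tori. The second is Proposition \ref{prop:exist}, which produces a non-trivial flat bundle on the complement of any configuration in $\mathcal{S}$. The construction does not depend on how the configuration sits in the K3 lattice, so there are no embeddings to classify.

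Several of the tools have a history. The Euler number equation and the link between primitivity and $H_{1}(X^{s},\Z)$ are due to Xiao \cite[Lemmas 1 and 2]{Xi}. They were applied to $\pi_{1}(X^{s})$, by way of his table, in \cite{SZ} and \cite{Whi}. The constraints on primitive sublattices that we use are elementary cases of those of Nikulin \cite{Nik}, and the fixed point count on tori is classical, see \cite{Fuj}. Quotients of tori were characterized by the vanishing of the orbifold Euler number in \cite{KT} and \cite{Rou}. Jo and Park \cite{JP} deduce from this that the Euler number of a primitive configuration is non-zero, whereas we argue in the opposite direction. The sources of the second step are discussed in Remark \ref{rem:origin}.

Point (1) of Theorem \ref{thm:main} is proved in Section \ref{sec:contr}. Section \ref{sec:cov} prepares the study of coverings. Point (2) is proved in Section \ref{subsec:tori}, and point (3) in Sections \ref{subsec:K3} and \ref{sec:simple}. The computer enumeration of all ADE configurations and the results on Hilbert schemes in \cite{GPP} are separate statements, which we do not revisit.

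\section{Symplectic surfaces and contractions of K3 surfaces}\label{sec:contr}

In this section we reduce the problem to the surfaces $X_{B}$. The argument is standard, compare \cite[Section 2]{GPP}.

\begin{proof}[Proof of point (1) of Theorem \ref{thm:main}]
Suppose that $X$ is symplectic, and let $S$ be its minimal resolution. The extension of $\sigma$ vanishes along an effective exceptional divisor $K$, which is canonical. By minimality and adjunction $K\cdot C\geq0$ for every exceptional curve $C$. Hence $K^{2}\geq0$, and $K=0$ because the exceptional locus is negative definite. By adjunction again the exceptional curves are smooth rational $(-2)$-curves, so they form an ADE configuration $B$. The K\"ahler surface $S$ has trivial canonical bundle, so it is a K3 surface or a torus \cite[Chapter VI]{BHPV}. In the second case it has no rational curves, and $X=S$ is a torus, which we excluded.

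Suppose now that $X=X_{B}$. A holomorphic $2$-form on $X^{s}=S\setminus B$ is the symplectic form of $S$ multiplied by a function. This function is constant, as $X$ is normal and compact. Moreover $H^{1}(X,\cO_{X})$ injects into $H^{1}(S,\cO_{S})=0$. So $X$ is primitive symplectic, and in particular symplectic.
\end{proof}

Canonical and quotient singularities are rational, and on a space with rational singularities every reflexive form extends to a resolution \cite[Corollary 1.8]{KS}. Thus irreducible and simple symplectic surfaces are symplectic, and they are clearly not tori. From now on we may therefore assume that $X=X_{B}$. Such a surface is an orbifold, so it is simple exactly when $\pi_{1}(X^{s})$ is trivial.

\section{Coverings and the orbifold Euler number}\label{sec:cov}

We first express irreducibility and primitivity in terms of $\pi_{1}(X^{s})$. We then prove the numerical lemma on which Section \ref{sec:conf} is based.

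\subsection{The fundamental group of the smooth locus}

Near a singular point $p$, the surface $X$ has the form $\C^{2}/G_{p}$ with $G_{p}\subset SL(2,\C)$ finite. By purity of the branch locus, the quasi-\'etale coverings $Y\to X$ correspond to the connected finite \'etale covers of $X^{s}$. Locally they have the form $\C^{2}/G'\to\C^{2}/G_{p}$ with $G'\subset G_{p}$. So $Y$ has ADE singularities, and its minimal resolution $\widetilde{Y}$ has trivial canonical bundle. If $\pi_{1}(X^{s})$ is finite, then so is its subquotient $\pi_{1}(\widetilde{Y})$, and $\widetilde{Y}$ is a K3 surface.

In dimension 2 the Bogomolov decomposition for orbifolds reads as follows.

\begin{thm}[Campana, {\cite[Corollaire 6.7]{Cam}}]\label{thm:campana}
Either $\pi_{1}(X_{B}^{s})$ is finite, or $X_{B}$ has a quasi-\'etale covering by a complex torus.
\end{thm}

\begin{lem}\label{lem:pi1}
Let $X=X_{B}$.
\begin{enumerate}
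\item The following are equivalent: $X$ is irreducible symplectic; $X$ has no quasi-\'etale covering by a torus; $\pi_{1}(X^{s})$ is finite.
\item $B$ is primitive if and only if $\pi_{1}(X^{s})$ is a perfect group.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first condition implies the second, since a torus has non-zero $1$-forms. The second implies the third by Theorem \ref{thm:campana}. If the third holds, the reflexive forms of a quasi-\'etale covering $Y$ are the holomorphic forms of the K3 surface $\widetilde{Y}$, and this gives the first.

(2) By duality $H_{1}(S\setminus B,\Z)\simeq H^{3}(S,B;\Z)$. As $H^{3}(S,\Z)=0$, this is the cokernel of $H^{2}(S,\Z)\to H^{2}(B,\Z)=\mathrm{Hom}(\Lambda_{B},\Z)$. Since $H^{2}(S,\Z)$ is unimodular, the cokernel vanishes exactly when $\Lambda_{B}$ is primitive.
\end{proof}

\subsection{Primitive configurations with small Euler number}

The orbifold Euler number is $e(X)=\chi_{\rm top}(X^{s})+\sum_{p}1/|G_{p}|$. By the local description above, a quasi-\'etale covering multiplies it by its degree. For $X=X_{B}$ it equals
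\begin{equation}\label{eq:euler}
e(B)=24-\sum_{R}\Big(r(R)+1-\frac{1}{g(R)}\Big),
\end{equation}
where $R$ runs over the connected components of $B$, $r(R)$ is the rank, and $g(R)$ is the order of the local group.

For a prime $q$, let $\ell_{q}(R)$ be the dimension of the radical of the intersection form on $\Lambda_{R}/q\Lambda_{R}$, that is, the $q$-rank of the discriminant group. These invariants can be read from the usual data:
\[
\begin{array}{c|cccccc}
R & A_{n} & D_{n},\ n\text{ even} & D_{n},\ n\text{ odd} & E_{6} & E_{7} & E_{8}\\ \hline
g(R) & n+1 & 4(n-2) & 4(n-2) & 24 & 48 & 120\\
\Lambda_{R}^{\vee}/\Lambda_{R} & \Z/(n+1) & (\Z/2)^{2} & \Z/4 & \Z/3 & \Z/2 & 0
\end{array}
\]

\begin{lem}\label{lem:small}
If $B$ is primitive and $0\leq e(B)\leq1/5$, then $B$ appears in Table \ref{tab:small}. In particular, no primitive configuration has $e(B)=0$.
\end{lem}

\begin{table}[ht]
\caption{Candidates for primitive configurations with $0\leq e\leq1/5$}\label{tab:small}
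\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|c|}
\hline
 & $60+120\,e(B)$ & $B$ & $24/e(B)$\\ \hline\hline
1 & $63$ & $B_{M_{20}}$ & $960$\\
2 & $18+18+32$ & $B_{\fA_{6}}$ & $360$\\
3 & $18+18+\frac{288}{7}$ & $B_{L_{2}(7)}$ & $168$\\ \hline
4 & $18+46$ & $D_{5}\oplus A_{4}\oplus A_{3}\oplus A_{2}^{\oplus3}\oplus A_{1}$ & $720$\\
5 & $72$ & $A_{4}^{\oplus3}\oplus A_{2}^{\oplus3}\oplus A_{1}$ & $240$\\ \hline
6 & $32+46$ & $D_{5}\oplus A_{4}^{\oplus2}\oplus A_{2}^{\oplus2}\oplus A_{1}^{\oplus2}$ & $160$\\
7 & $18+61$ & $E_{6}\oplus A_{4}\oplus A_{3}\oplus A_{2}^{\oplus2}\oplus A_{1}^{\oplus2}$ & $2880/19$\\
8 & $18+32+32$ & $A_{4}^{\oplus3}\oplus A_{3}\oplus A_{2}\oplus A_{1}^{\oplus2}$ & $1440/11$\\ \hline
\end{tabular}
\end{table}

\begin{proof}
Let $r$ and $\ell_{q}$ be the sums of $r(R)$ and $\ell_{q}(R)$ over the components of $B$, and put $m=22-r$. Since $H^{2}(S,\Z)$ has signature $(3,19)$, we have $m\geq3$. By primitivity $\Lambda_{B}/q\Lambda_{B}$ embeds in the non-degenerate space $H^{2}(S,\mathbb{F}_{q})$. Its radical lies in its orthogonal complement, which has dimension $m$. Hence $u_{q}:=m-\ell_{q}\geq0$.

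Give each component the weight
\[
w(R)=24\,r(R)+36\,\ell_{2}(R)+32\,\ell_{3}(R)-120+\frac{120}{g(R)}.
\]
The coefficients are chosen so that $A_{1}$, $A_{2}$ and $A_{4}$ have weight $0$. Formula \eqref{eq:euler} becomes
\begin{equation}\label{eq:key}
\sum_{R}w(R)+36u_{2}+32u_{3}=288-76m+120\,e(B).
\end{equation}
We have $w(R)>96$ when $r(R)\geq9$, and the remaining weights are
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cccccc|ccccccc}
A_{3}&A_{6}&D_{5}&E_{6}&D_{4}&E_{8}&E_{7}&A_{5}&D_{7}&A_{7}&D_{6}&A_{8}&D_{8}\\ \hline
18&\frac{288}{7}&46&61&63&73&\frac{173}{2}&88&90&99&\frac{207}{2}&\frac{352}{3}&149
\end{array}
\]
So every term on the left of \eqref{eq:key} is non-negative, while the right side is at most $312-76m$. Therefore $m\leq4$. If $m=4$ the right side is at most $8$, so all the terms on the left vanish. Then $B=A_{1}^{\oplus4}\oplus A_{2}^{\oplus4}\oplus A_{4}^{\oplus k}$, whose rank cannot be $18$.

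Thus $m=3$ and $r=19$. The right side of \eqref{eq:key} is $60+120\,e(B)\in[60,84]$, so the types to the right of the vertical line do not occur. The form on $\Lambda_{B}/2\Lambda_{B}$ is alternating, so $\ell_{2}\equiv r\pmod 2$ and $u_{2}$ is even. Modulo $4$, the number $r(R)-\ell_{2}(R)-2\ell_{3}(R)$ is $2$ for $A_{3}$, $A_{6}$, $D_{4}$, and is $0$ for the other types still allowed. Its sum over $B$ is $10+u_{2}+2u_{3}$. Hence
\[
\#\{\text{components of type }A_{3},\,A_{6},\,D_{4}\}+u_{2}/2+u_{3}\quad\text{is odd.}
\]
It follows that $60+120\,e(B)$ is a sum, with repetitions allowed, of an odd number of terms from $\{18,32,\frac{288}{7},63,72\}$ and any number of terms from $\{46,61,73\}$.

Five terms from the first set already exceed $84$. With three, the sums in $[60,84]$ are those of rows 2, 3, 8 of the table. With one, they are those of rows 1, 4, 5, 6, 7. Each sum specifies $u_{2}$, $u_{3}$ and the components of positive weight. The numbers of components $A_{1}$, $A_{2}$, $A_{4}$ are then given by $\ell_{2}=3-u_{2}$, $\ell_{3}=3-u_{3}$ and $r=19$.
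\end{proof}

\section{The ADE configurations arising from coverings}\label{sec:conf}

We now find the configurations forced by each alternative of Theorem \ref{thm:campana}. Tori lead to $B_{1},\dots,B_{10}$, and K3 surfaces with a perfect Galois group lead to the set $\mathcal{S}$.

\subsection{Quotients of tori}\label{subsec:tori}

Together with Lemma \ref{lem:pi1}(1), the following proves point (2) of Theorem \ref{thm:main}.

\begin{prop}\label{prop:tori}
The surface $X=X_{B}$ has a quasi-\'etale covering by a torus if and only if $B$ is one of $B_{1},\dots,B_{10}$.
\end{prop}

\begin{proof}
If $B=B_{i}$, then \eqref{eq:euler} gives $e(B)=0$. Suppose that there is no covering by a torus. Then $\pi_{1}(X^{s})$ is finite, so there is a quasi-\'etale covering $Y$ with $Y^{s}$ simply connected. By Lemma \ref{lem:pi1}(2), $Y$ is the contraction of a primitive configuration on the K3 surface $\widetilde{Y}$. But $e(Y)=0$, which contradicts Lemma \ref{lem:small}.

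Conversely, suppose that a torus covers $X$. The Galois closure is \'etale over this torus, hence it is a torus $T$, and $X=T/G$ with $G\neq1$ preserving the $2$-form. After dividing by the translations in $G$, we may assume that the linear part embeds $G$ in $SL(2,\C)$.

Let $t\in\R$ be the trace of an element $\gamma\neq1$. It is an algebraic integer, and $2t$ is the trace of $\gamma$ on $H_{1}(T,\Z)$, so $t\in\{-2,-1,0,1\}$. Accordingly $\gamma$ has order $2,3,4,6$, and it has $|\det(1-\gamma)|^{2}=(2-t)^{2}=16,9,4,1$ fixed points. The finite subgroups of $SL(2,\C)$ with only these orders are the cyclic groups $\mu_{2},\mu_{3},\mu_{4},\mu_{6}$, the binary dihedral groups $Q_{8},Q_{12}$ and the binary tetrahedral group $T_{24}$. As stabilizers they give singularities $A_{1},A_{2},A_{3},A_{5},D_{4},D_{5},E_{6}$ respectively.

We first count the points with non-cyclic stabilizer.
\begin{itemize}
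\item If $G\supset Q_{8}=\langle i,j\rangle$, then $j$ permutes the four fixed points of $i$, and $j^{2}=i^{2}$ fixes them. So $Q_{8}$ has $k\in\{0,2,4\}$ fixed points.
\item If $G=T_{24}$, then $G/Q_{8}\simeq\mu_{3}$ permutes these $k$ points. It fixes at most one of them, as $G$ has elements of order 6. So either $k=0$, or $k=4$ and $G$ fixes exactly one point.
\item If $G=Q_{12}$, then $G$ fixes the unique fixed point of its normal subgroup $\mu_{6}$.
\end{itemize}
For each cyclic subgroup of $G$, starting from the largest, we now remove from its fixed points those having a bigger stabilizer. This gives the number of points of $T$ with each type of stabilizer:
\[
\begin{array}{l|ccccccc|l}
G & \mu_{2}&\mu_{3}&\mu_{4}&\mu_{6}&Q_{8}&Q_{12}&T_{24}& B\\ \hline
\mu_{2} &16&&&&&&&B_{1}\\
\mu_{3} &&9&&&&&&B_{2}\\
\mu_{4} &12&&4&&&&&B_{3}\\
\mu_{6} &15&8&&1&&&&B_{4}\\
Q_{8},\ k=0,2,4 &4+2k&&12-3k&&k&&&B_{9},B_{5},B_{6}\\
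Q_{12} &6&8&9&&&1&&B_{7}\\
T_{24},\ k=4 &12&32&&&3&&1&B_{8}\\
T_{24},\ k=0 &&32&12&4&&&&B_{10}
\end{array}
\]
Dividing each entry by the index of the stabilizer, we get the number of orbits, and hence the last column.
\end{proof}

\subsection{Quotients of K3 surfaces by perfect groups}\label{subsec:K3}

\begin{prop}\label{prop:perfect}
If $B$ is primitive and $G=\pi_{1}(X_{B}^{s})$ is finite and non-trivial, then $B$ contains a member of $\mathcal{S}$.
\end{prop}

\begin{proof}
Let $Y\to X_{B}$ be the Galois quasi-\'etale covering with group $G$. The action of $G$ lifts to the K3 surface $\widetilde{Y}$ and preserves its $2$-form. So $\widetilde{Y}/G$ has ADE singularities, and its minimal resolution has trivial canonical bundle. Through $\widetilde{Y}/G\to X_{B}$, the latter is a resolution of $X_{B}$ without $(-1)$-curves, hence it is $S$. Therefore $\widetilde{Y}/G=X_{B'}$ for a subconfiguration $B'$ of $B$.

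The configuration $B'$ is primitive, because its curves are part of a basis of $\Lambda_{B}$. Its local groups are subgroups of $G$, and $e(B')=24/|G|$. We show that $B'\in\mathcal{S}$. By Lemma \ref{lem:pi1}(2) the group $G$ is perfect, so it has a non-abelian simple quotient. Hence either $G\simeq\fA_{5}$ or $|G|\geq120$.

Let $G\simeq\fA_{5}$. A subgroup of $SL(2,\C)$ has at most one involution, so the local groups are cyclic of order $2$, $3$ or $5$. If they occur $x$, $y$ and $z$ times, then \eqref{eq:euler} reads $45x+80y+144z=708$. Reducing modulo $5$ we get $z=2$, and then $(x,y)=(4,3)$. So $B'=B_{\fA_{5}}$.

Let $|G|\geq120$. Then $B'$ is in Table \ref{tab:small}, whose last column is $|G|$. In rows 6, 7, 8 there is a component $A_{2}$, but the last entry is not an integer divisible by $3$, so these rows are excluded.

In rows 4 and 5 we have $\Lambda_{B'}=A_{2}^{\oplus3}\oplus M$, with $\det M=-160$ and $-250$ respectively. Modulo $3$, the lattice $A_{2}$ has diagonal form $\langle1,0\rangle$. Hence $\Lambda_{B'}/3\Lambda_{B'}$ is the sum of a radical of dimension $3$ and a non-degenerate space $W$ of dimension $16$ and determinant $\det M\equiv-1$. The orthogonal complement of $W$ in $H^{2}(S,\mathbb{F}_{3})$ has dimension $6$ and contains this radical. So it is hyperbolic, and its determinant is $-1$. Then $H^{2}(S,\mathbb{F}_{3})$ has determinant $1$. This is impossible, as $H^{2}(S,\Z)$ has determinant $-1$, which is not a square modulo $3$.

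Only rows 1, 2, 3 remain, and they belong to $\mathcal{S}$.
\end{proof}

\section{Flat bundles and simple symplectic surfaces}\label{sec:simple}

We still have to show that a member of $\mathcal{S}$ prevents $X^{s}$ from being simply connected, on whatever K3 surface it lies. We will choose a semistable bundle on $S$ and prove that it is flat on $S\setminus B$.

Two general results are needed. Semistability always means slope semistability. A reflexive sheaf $\cE$ on a surface with quotient singularities is an orbifold vector bundle, and $\widehat{\ch}_{2}(\cE)$ denotes the integral of the second Chern character form of an orbifold Hermitian metric on it.

\begin{thm}[Kuleshov \cite{Kul}; see also {\cite[Theorem 8.1]{Yos}}]\label{thm:kuleshov}
Let $S$ be a projective K3 surface. Let $c\in NS(S)$ and $d,s\in\Z$ satisfy $d>0$ and $c^{2}-2ds=-2$. Then for each polarization there is a semistable vector bundle on $S$ of rank $d$ with $c_{1}=c$ and $\ch_{2}=s-d$.
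\end{thm}

\begin{thm}[{\cite[Lemma 2.5]{Kaw}, \cite[Theorem 1.4]{LT}}]\label{thm:flat}
Let $X$ be a projective surface with quotient singularities. Let $\cE$ be a reflexive sheaf on $X$ with $c_{1}(\cE)=0$, semistable for an ample divisor. Then $\widehat{\ch}_{2}(\cE)\leq0$. If equality holds, then $\cE|_{X^{s}}$ is the flat bundle associated to a representation of $\pi_{1}(X^{s})$.
\end{thm}

\subsection{Chern classes along configurations of type $A$}

In this subsection all the components of $B$ are of type $A$. Define a linear form $h$ on $\Lambda_{B}\otimes\R$ by setting $h(C)=1/n$ for each curve $C$ in a component $A_{n-1}$. We view the dual lattice $\Lambda_{B}^{\vee}$ inside $\Lambda_{B}\otimes\R$.

\begin{lem}\label{lem:ineq}
Every $\lambda\in\Lambda_{B}^{\vee}$ satisfies $-\lambda^{2}\geq2h(\lambda)$. The inequality is strict if $\lambda\in\Lambda_{B}\setminus\{0\}$.
\end{lem}

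\begin{proof}
It suffices to treat one chain $C_{1},\dots,C_{n-1}$. Write $\lambda=\sum m_{i}C_{i}$, set $m_{0}=m_{n}=0$, and let $x_{i}=m_{i}-m_{i-1}$ for $1\leq i\leq n$. Then $\sum x_{i}=0$ and $x_{i+1}-x_{i}=\lambda\cdot C_{i}\in\Z$. Moreover
\[
-\lambda^{2}=\sum_{i}x_{i}^{2}=\frac1n\sum_{i<j}(x_{i}-x_{j})^{2},\qquad 2h(\lambda)=\frac2n\sum_{i}m_{i}=\frac1n\sum_{i<j}(x_{i}-x_{j}).
\]
The inequality follows, as $a^{2}\geq a$ for every integer $a$. In case of equality the $x_{i}$ differ from each other by at most $1$. If they are also integers, they all vanish because their sum is $0$.
\end{proof}

\begin{lem}\label{lem:compare}
Let $S$ be projective, and let $f:S\to X$ be the contraction of $B$. Let $\cF$ be a vector bundle of rank $d$ on $S$ with $c_{1}(\cF)=c\in\Lambda_{B}$, and put $\cE=(f_{*}\cF)^{**}$. Then there are $\lambda_{1},\dots,\lambda_{d}\in\Lambda_{B}^{\vee}$ such that
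\[
\sum_{j}\lambda_{j}=c,\qquad \widehat{\ch}_{2}(\cE)\geq\ch_{2}(\cF)-\frac12\sum_{j}\lambda_{j}^{2},
\]
and such that all $\lambda_{j}$ lie in $\Lambda_{B}$ if $\cE$ is locally free.
\end{lem}

\begin{proof}
In a small uniformizing ball at a singular point, $\cE$ corresponds to the product of the ball with a representation of the cyclic local group. This representation is a sum of characters. So on a small neighborhood $U$ of the singular locus we have $\cE=\bigoplus_{j=1}^{d}\cE_{j}$, where each $\cE_{j}$ has rank one and carries a flat orbifold metric. Let $V=f^{-1}(U)$, which retracts onto $B$.

\textbf{Step 1.} We modify $\cF$ along $B$ so that it splits on $V$. Let $N_{j}\subset\cF|_{V}$ be the image of $f^{*}(\cE_{j}\cap f_{*}\cF)$, and let $\cF_{j}$ be the saturation of $N_{1}\oplus\dots\oplus N_{j}$ in $\cF|_{V}$. The sheaf $P_{j}=\cF_{j}/\cF_{j-1}$ is torsion-free of rank one, so $L_{j}=P_{j}^{**}$ is a line bundle. We have $N_{j}\subset P_{j}\subset L_{j}$, and all three coincide with $\cE_{j}$ on $V\setminus B$.

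Gluing $\cF|_{S\setminus B}$ to $\bigoplus N_{j}$ and to $\bigoplus L_{j}$, we get a sheaf $\cF'$ and a vector bundle $\cF''$ on $S$. The quotient $\cF/\cF'$ has a filtration with factors $P_{j}/N_{j}$, while $\cF''/\cF'=\bigoplus L_{j}/N_{j}$. Hence $\ch(\cF'')-\ch(\cF)=\sum\ch(L_{j}/P_{j})$. The sheaves $L_{j}/P_{j}$ have finite length, so
\[
c_{1}(\cF'')=c,\qquad\ch_{2}(\cF'')\geq\ch_{2}(\cF).
\]

\textbf{Step 2.} We compute $\ch_{2}(\cF'')$. After shrinking $U$, choose an orbifold metric on $\cE$ which on $U$ is the orthogonal sum of the flat metrics. On each $L_{j}$ choose a smooth metric equal to the flat one outside a compact subset of $V$. The first Chern form of $L_{j}$ then has compact support, and it defines a class
\[
\lambda_{j}\in H^{2}_{c}(V,\R)\simeq H_{2}(V,\R)=\Lambda_{B}\otimes\R.
\]
For each curve $C$ of $B$ we have $\lambda_{j}\cdot C=\deg L_{j}|_{C}$. Thus $\lambda_{j}\in\Lambda_{B}^{\vee}$ and $\sum\lambda_{j}=c$. The chosen metrics glue to a metric on $\cF''$. Integrating its Chern character form over $S\setminus V$ and over $V$, we get
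\[
\ch_{2}(\cF'')=\widehat{\ch}_{2}(\cE)+\frac12\sum_{j}\lambda_{j}^{2},
\]
and the inequality follows.

Finally, if $\cE$ is locally free then so are its summands $\cE_{j}$, and the characters above are trivial. Then $L_{j}$ is trivial on $V\setminus B$, so $c_{1}(L_{j})$ comes from $H^{2}(V,V\setminus B;\Z)\simeq\Lambda_{B}$. As $\lambda_{j}$ is determined by its intersections with the curves of $B$, it lies in $\Lambda_{B}$.
\end{proof}

\subsection{The configurations in $\mathcal{S}$}

\begin{prop}\label{prop:exist}
If $B$ contains a member of $\mathcal{S}$, then $S\setminus B$ is not simply connected.
\end{prop}

\begin{proof}
If $B'\subset B$, then $\pi_{1}(S\setminus B)$ surjects onto $\pi_{1}(S\setminus B')$. Also, $B_{M_{20}}$ contains $B_{\fA_{5}}$, as one sees by omitting the central curve of $D_{4}$. So we may assume that $B$ is $B_{\fA_{5}}$, $B_{L_{2}(7)}$ or $B_{\fA_{6}}$.

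\textbf{Step 1.} We reduce to the projective case. By the local Torelli theorem, the small deformations of $S$ on which $\Lambda_{B}$ stays algebraic are parametrized by an open set of positive $2$-planes in $\Lambda_{B}^{\perp}\otimes\R$. Each curve $C$ of $B$ deforms along them, because $H^{1}(S,\cO_{S}(C))=0$. The curves remain smooth and transversal, so the diffeomorphism type of $S\setminus B$ does not change. The rational planes are dense. They give surfaces with an integral $(1,1)$-class of positive square, and these are projective. So we may assume that $S$ is projective, and then so is $X=X_{B}$ by \cite{Art}. Let $f:S\to X$ be the contraction and $H$ an ample divisor on $X$.

\textbf{Step 2.} We choose the bundle. Define an integer $d$ and a class $c\in\Lambda_{B}$ as follows, where each bracket lists the coefficients of $c$ along one chain:
\[
\begin{array}{l|c|l}
B&d&c\\ \hline
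B_{\fA_{5}}&3&(1,2,2,1),\ (1,1,1,1),\ (1,1),\ (1,1),\ (1,1),\ (1),\ (1),\ (1),\ (1)\\
B_{L_{2}(7)}&3&(2,3,3,3,2,1),\ (1,1,1),\ (1,1,1),\ (1,1),\ (1,1),\ (1,1),\ (1)\\
B_{\fA_{6}}&5&(2,3,3,2),\ (2,3,3,2),\ (2,3,2),\ (2,3,2),\ (2,2),\ (1,1),\ (1)
\end{array}
\]
One finds $-c^{2}=20,20,52$ and $h(c)=6,6,10$. So in all three cases
\begin{equation}\label{eq:c}
c^{2}=-2d^{2}-2,\qquad h(c)=2d.
\end{equation}
Theorem \ref{thm:kuleshov} therefore applies with $s=-d$. It gives, for each polarization of $S$, a semistable bundle $\cF$ of rank $d$ with $c_{1}(\cF)=c$ and $\ch_{2}(\cF)=-2d$.

For these invariants, semistability is constant on the chambers cut out of the ample cone by a system of walls which is locally finite in the positive cone \cite[Section 4.C]{HL}. The class $f^{*}H$ is nef and has positive square, so it lies in the closure of a chamber. Take $\cF$ semistable in that chamber. Passing to the limit, we get $c_{1}(\cF_{0})\cdot f^{*}H\leq0$ for every subsheaf $\cF_{0}\subset\cF$, since $c\cdot f^{*}H=0$.

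Let $\cE=(f_{*}\cF)^{**}$. We have $c_{1}(\cE)=f_{*}c=0$, and every subsheaf of $\cE$ agrees over $X^{s}$ with a subsheaf of $\cF$. Hence $\cE$ is $H$-semistable.

\textbf{Step 3.} We show that $\cE$ is flat and non-trivial on $X^{s}$. Theorem \ref{thm:flat}, Lemma \ref{lem:compare}, Lemma \ref{lem:ineq} and \eqref{eq:c} give in turn
\[
0\ \geq\ \widehat{\ch}_{2}(\cE)\ \geq\ -2d-\frac12\sum_{j}\lambda_{j}^{2}\ \geq\ -2d+h(c)\ =\ 0.
\]
So equality holds everywhere. In particular $-\lambda_{j}^{2}=2h(\lambda_{j})$ for all $j$, and by Theorem \ref{thm:flat} the bundle $\cE|_{X^{s}}$ comes from a representation of $\pi_{1}(X^{s})$.

If this group were trivial, the reflexive sheaf $\cE$ would be free. Then each $\lambda_{j}$ would lie in $\Lambda_{B}$, and so would vanish by Lemma \ref{lem:ineq}. This contradicts $\sum\lambda_{j}=c\neq0$.
\end{proof}

\begin{remark}\label{rem:origin}
The proof uses only the two equalities \eqref{eq:c}. The classes $c$ were found by applying the McKay correspondence \cite{GSV} to irreducible representations of $\fA_{5}$, $L_{2}(7)$ and $\fA_{6}$ of dimension $3$, $3$ and $5$. The form $h$ plays the role of the orbifold $B$-field, which Wendland \cite{Wen} related to Mukai vectors of flat bundles for quotients of tori. Computing local Chern classes through rank one filtrations, as in Lemma \ref{lem:compare}, is an idea of Wahl \cite{Wah}, developed by Langer \cite{Lan}. Semistable sheaves on $X_{B}$ and on $S$ are compared, for a different purpose, in \cite{Pap}.
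\end{remark}

\subsection{End of the proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of point (3) of Theorem \ref{thm:main}]
Suppose that $\pi_{1}(X_{B}^{s})$ is trivial. By Lemma \ref{lem:pi1}, $B$ is primitive and $X_{B}$ is not covered by a torus, so $B$ is none of the $B_{i}$ by Proposition \ref{prop:tori}. By Proposition \ref{prop:exist} it contains no member of $\mathcal{S}$.

Conversely, suppose that $B$ satisfies these three conditions. Then $\pi_{1}(X_{B}^{s})$ is finite by Proposition \ref{prop:tori} and Lemma \ref{lem:pi1}(1), and hence trivial by Proposition \ref{prop:perfect}.
\end{proof}

\begin{remark}
The statement of (3) can be shortened. No $B_{i}$ is primitive, by Lemma \ref{lem:small}, and $B_{M_{20}}$ contains $B_{\fA_{5}}$. So $X_{B}$ is simple if and only if $B$ is primitive and contains none of $B_{\fA_{5}}$, $B_{\fA_{6}}$, $B_{L_{2}(7)}$.
\end{remark}

We close with an example showing that it is not enough to require $B\notin\mathcal{S}$.

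\begin{example}\label{ex:contain}
The icosahedral group $\fA_{5}\subset SO(3)$ preserves a plane sextic whose only singularities are six nodes, the classical plane model of Bring's curve. Let $Y$ be the double plane branched along it. Then $Y$ is the contraction of a configuration $A_{1}^{\oplus6}$ on a K3 surface, and $e(Y)=15$. A non-trivial quasi-\'etale covering of $Y$ would have Euler number greater than $24$, so $Y$ is simple by Theorem \ref{thm:campana}.

The group $\fA_{5}$ acts on $Y$, and it preserves the $2$-form because it is perfect. Hence $Y/\fA_{5}=X_{B}$ with $\pi_{1}(X_{B}^{s})\simeq\fA_{5}$. So $B$ is primitive and $X_{B}$ is not simple. However $e(B)=1/4$, whereas the fourteen special configurations have Euler number $0$, $2/5$, $1/7$, $1/15$ or $1/40$.
\end{example}

\end{document}
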